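\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{egs}[thm]{Examples}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\lD}{\mathbb{D}}
\newcommand{\Sq}{\mathbb{S}\mathsf{q}}
\newcommand{\Cat}{\mathcal{C}\mathit{at}}
\newcommand{\Mon}{\mathcal{M}\mathit{on}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\op}{^{\mathrm{op}}}
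\newcommand{\red}{^{\mathrm{red}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}

\title{A lax additivity theorem for iterated monoidal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the effect of iterating, in higher categories, the passage to monoids and lax morphisms.
When the lax morphisms preserve units, we show that the resulting structure is governed in all dimensions by an explicit operad of finite posets; for associative monoids this is the operad of Balteanu, Fiedorowicz, Schw\"anzl and Vogt.
This is a lax form of the additivity theorem of Dunn and Lurie, and it fails as soon as a single unit is not preserved.
It follows that every normal iterated monoidal bicategory, and in particular every sylleptic one, comes from an iterated monoidal double category, whereas some duoidal bicategories come from no duoidal double category.
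\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

A monoidal structure on a bicategory involves a great deal of coherence data.
Hansen and Shulman~\cite{HS}, extending~\cite{Sh}, showed how to avoid writing it down.
One puts the structure on a double category, where the constraints are tight arrows subject only to the axioms familiar from ordinary categories, and lifts it along companions.
Behind this method lies a fact about the structures themselves: the free monoidal, braided monoidal or symmetric monoidal $\infty$-category on a set is an \emph{ordinary} category.
The analogous statement for sylleptic structures is false, and the method produces only those syllepses that are symmetries.

In~\cite[\S5]{HS} they ask what happens when the formation of monoidal objects is iterated.
With strong morphisms they expect braided, sylleptic and symmetric objects, as in the theorem of Joyal and Street~\cite{JS}.
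With lax morphisms they expect a notion of \emph{duoidal bicategory}, categorifying~\cite{AM,BM}.
In the language of $\infty$-categories the strong case is now understood.
The additivity theorem of Dunn~\cite{Dunn} and Lurie~\cite[Theorem 5.1.2.2]{HA} identifies $k$-fold monoids with $E_k$-algebras, and Stenzel~\cite{St} has matched these with the classical kinds of monoidal bicategory.

This paper is about the lax case.
Iterating $k$ times gives products $\otimes_1,\dots,\otimes_k$ with units $I_1,\dots,I_k$.
For $i<j$ there is a map $I_i\to I_j$ and an \emph{interchanger}
\begin{equation}\label{eq:int}
(a\otimes_j b)\otimes_i(c\otimes_j d)\longrightarrow(a\otimes_i c)\otimes_j(b\otimes_i d),
\end{equation}
and in an $\infty$-category these come with an infinite hierarchy of higher constraints.
Such structures were defined by Torii~\cite{To}.
They are called \emph{normal} if the lax morphisms at every stage preserve units.
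We allow each stage to be either associative or commutative, and we write $\ep$ for this sequence of choices.
Our main result computes the whole hierarchy.

\begin{thm}\label{thm:main}
For each $\ep$ there is an explicit operad $\cM_\ep$ of finite posets such that the $\infty$-category of normal $\ep$-monoidal $\infty$-categories and strong functors is equivalent, over $\Cat_\infty$, to that of $\cM_\ep$-algebras in $\Cat_\infty$.
In particular, the free normal $\ep$-monoidal $\infty$-category on an ordinary category is an ordinary category.
\end{thm}

Thus the space of formal maps between two formal products of distinct variables is either empty or contractible.

When no stage is commutative, $\cM_\ep$ is the operad of Balteanu, Fiedorowicz, Schw\"anzl and Vogt~\cite{BFSV}.
They proved that it governs ordinary $k$-fold monoidal categories, and that its classifying spaces form an $E_k$-operad.
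Together with the additivity theorem, these results describe the homotopy category and the groupoid completion of the free $\infty$-category.
They do not determine its mapping spaces, which to our knowledge were not known for any $k\ge2$.
Our proof uses none of these results, and it reproves the coherence theorem of~\cite{BFSV} along the way.

One might suspect that a theorem of this kind holds for formal reasons.
It does not: normality is exactly what is needed.

\begin{thm}\label{thm:units}
For every $\ep$ and every $1\le r<k$, there is an $\ep$-monoidal $(2,1)$-category in which $I_i\to I_{i+1}$ is invertible for all $i\ne r$, and which receives no strong functor from any ordinary $\ep$-monoidal category.
\end{thm}

Hence no operad of ordinary categories governs the non-normal structures.
The obstruction is a canonical 2-cell built from two units alone.
It is present in every duoidal bicategory, and need not be an identity.
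Together, the two theorems show how far the double-categorical method extends.

\begin{thm}\label{thm:bicat}
Every normal $\ep$-monoidal bicategory is presented by a normal $\ep$-monoidal double category with companions.
In particular, every sylleptic monoidal bicategory is presented by a normal $3$-fold monoidal double category.
On the other hand, there is a duoidal bicategory that is not presented by any duoidal double category.
\end{thm}

The proof of Theorem~\ref{thm:main} is an induction on the number of variables.
A formal product receives many maps from products of smaller terms arranged in a $k$-dimensional grid, and we must show that these impose no constraint beyond its value.
Grids cannot be compared directly with a given decomposition of the term.
However, every grid has an underlying tree, and trees can.
The trees are those used by Batanin~\cite{Ba} and by Ayala and Hepworth~\cite{AH} to model configuration spaces, and the device of restricting a term to a subset of its variables comes from~\cite{BFSV}.

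\begin{rmk}
We formulate iteration using $\infty$-categories, rather than the locally cubical bicategories of~\cite{HS}.
We also do not compute the free non-normal structures; we show only that they are not ordinary categories.
\end{rmk}

In \S\ref{sec:iterated} we define iterated monoidal $\infty$-categories as fibrations.
In \S\ref{sec:trees} we define $\cM_\ep$ and prove the combinatorial statement on which the induction rests.
We prove Theorem~\ref{thm:main} in \S\ref{sec:free} and Theorem~\ref{thm:units} in \S\ref{sec:units}.
Finally, \S\ref{sec:apps} contains the applications, including Theorem~\ref{thm:bicat}.

\section{Iterated monoidal \texorpdfstring{$\infty$}{infinity}-categories}
\label{sec:iterated}

In this section we fix our terminology, and give a non-inductive form of the definition in~\cite{To}, adapted to the normal case.
We regard ordinary categories as forming a full subcategory $\Cat\subset\Cat_\infty$.

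Fix $k\ge1$ and a \textbf{type} $\ep$, which declares each \textbf{direction} $i\in\{1,\dots,k\}$ to be \textbf{ordered} or \textbf{symmetric}.
Let $\bB_i$ be $\Delta\op$ or $\Fin_*$ accordingly, and let $\bB=\bB_1\times\dots\times\bB_k$.
We think of $[m]$ or $\langle m\rangle$ as having $m$ \textbf{positions}.
A morphism of $\bB_i$ assigns disjoint blocks of positions in its source to the positions of its target.
It is \textbf{inert} if every block is a singleton, \textbf{active} if the blocks cover the source, and \textbf{passive} if every block has at most one element.
Thus a passive morphism can discard entries and insert units, but cannot multiply.
We apply these words to $\bB$ coordinatewise.
Inert morphisms followed by active ones form a factorization system.

We call an object $b\in\bB$ a \textbf{grid}; a \textbf{cell} of $b$ is a choice of position in each direction.
A morphism $f\colon b\to c$ assigns a box $f^{-1}\beta$ of cells of $b$ to each cell $\beta$ of $c$.
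Let $\one$ be the grid with one cell, and let $\zero$ be the grid with no positions, which is initial.
Every morphism out of $\zero$ or $\one$ is passive.
Each cell $\alpha$ of $b$ gives an inert morphism $\rho^\alpha\colon b\to\one$, and there is a unique active morphism $m_b\colon b\to\one$.

A locally cocartesian fibration $p\colon\cZ\to\bB$ has pushforward functors $f_!$ and \textbf{comparisons} $(gf)_!\to g_!f_!$, which are associative up to homotopy.
We write $\Map_f(x,y)$ for the space of maps from $x$ to $y$ over $f$.

\begin{defn}\label{def:mon}
A \textbf{normal $\ep$-monoidal $\infty$-category} is a locally cocartesian fibration $p\colon\cZ\to\bB$ with the following properties.
\begin{itemize}
\item[(M1)] The comparison $(gf)_!\to g_!f_!$ is invertible unless there are $i<j$ such that neither $f_i$ nor $g_j$ is passive.
\item[(M2)] For each grid $b$, the functors $\rho^\alpha_!$ give an equivalence $\cZ_b\to\prod_\alpha\cZ_\one$.
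\end{itemize}
Replacing ``passive'' by ``inert'' gives the notion of a (not necessarily normal) \textbf{$\ep$-monoidal $\infty$-category}.
A functor over $\bB$ is \textbf{strong} if it preserves all locally cocartesian edges.
It is \textbf{normal lax} if it preserves those over passive morphisms, and \textbf{lax} if it preserves those over inert ones.
\end{defn}

If all directions are ordered we say \textbf{$k$-fold monoidal}, and \textbf{duoidal} when moreover $k=2$.
We write $\Mon_\ep$ for the $\infty$-category of normal $\ep$-monoidal $\infty$-categories and strong functors.

The underlying $\infty$-category is $\cZ_\one$.
Varying only the $i$th coordinate of $\one$ gives a monoidal structure $(\otimes_i,I_i)$ on it.
For $i<j$, the interchanger~\eqref{eq:int} is the comparison for merging two positions in direction $i$ and then two in direction $j$.
The map $I_i\to I_j$ is the comparison for the two insertions of a unit.

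For the rest of this section $\cZ$ is normal.
By (M1) and~\cite[Lemma 2.4.2.7]{HTT}, locally cocartesian edges over passive morphisms are $p$-cocartesian.
Writing $y_\beta=\rho^\beta_!y$ for the \textbf{entries} of $y$, the two axioms give
\begin{equation}\label{eq:segal}
\Map_f(x,y)\simeq\prod_\beta\Map_{\rho^\beta f}(x,y_\beta).
\end{equation}
They also show that an edge $x\to y$ is locally cocartesian just when each composite $x\to y_\beta$ is.

\begin{lem}\label{lem:unit}
The space of strong sections of $p$ is contractible.
If $I$ denotes the value of such a section at $\one$, then a pushforward of an object whose entries are all $I$ again has all entries $I$.
The interchanger~\eqref{eq:int} is invertible if one of the pairs $(a,b)$, $(c,d)$, $(a,c)$, $(b,d)$ is $(I,I)$.
\end{lem}
\begin{proof}
A strong section sends each $\zero\to b$ to a $p$-cocartesian edge.
Conversely, a section with this property is strong, by cancellation for $p$-cocartesian edges.
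Such sections are the $p$-left Kan extensions of objects of $\cZ_\zero$, which is contractible.
This proves the first claim, and the second follows from (M2).

For the last claim, let $g$ and $h$ be the merges in directions $i$ and $j$.
The $2\times2$ array in question is $d_!y$, where $d$ inserts a position in one of these directions.
Since $d$ is passive, the interchanger is, up to equivalence, the comparison $(hgd)_!y\to h_!g_!d_!y$.
If $d$ has direction $i$, then $gd$ is an identity and this comparison is invertible by (M1).
If $d$ has direction $j$, then (M1) lets us commute $d$ past $g$, and $hd$ is an identity.
\end{proof}

We can now check that Definition~\ref{def:mon} is the result of iteration.
Let $\ep'$ and $\bB'$ be obtained by omitting the last direction.

\begin{prop}\label{prop:iterate}
A normal $\ep$-monoidal $\infty$-category is the same as a monoid, commutative if direction $k$ is symmetric, in the $\infty$-category of normal $\ep'$-monoidal $\infty$-categories and normal lax functors.
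The same holds with ``normal'' omitted throughout.
\end{prop}
\begin{proof}
By (M1), locally cocartesian edges in direction $k$ are $p$-cocartesian.
Hence $\cZ$ straightens to a functor $\bB_k\to(\Cat_\infty)_{/\bB'}$.
Its values are normal $\ep'$-monoidal, its transition functors are normal lax by (M1), and it is a monoid by (M2).

Conversely, the unstraightening of such a monoid is locally cocartesian over $\bB'\times\bB_k$, with $(f',f_k)_!=f'_!f_{k!}$, and satisfies (M2).
Its comparisons are the composites
\[(g'f')_!\,g_{k!}f_{k!}\longrightarrow g'_!f'_!\,g_{k!}f_{k!}\longrightarrow g'_!\,g_{k!}f'_!f_{k!}.\]
The first map is controlled by (M1) for $\ep'$.
The second is invertible if $f'$ is passive, because $g_{k!}$ is normal lax.
It is also invertible if $g_k$ is passive.
In that case $g_{k!}$ is built from projections and the unit, and the unit is strong by the proof of Lemma~\ref{lem:unit}.
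The non-normal case is the same, with inert morphisms and projections only.
\end{proof}

\begin{lem}\label{lem:monadic}
The forgetful functor $\Mon_\ep\to\Cat_\infty$ is monadic and preserves sifted colimits.
\end{lem}
\begin{proof}
By~\cite[Theorem 3.8.1]{Goo}, locally cocartesian fibrations over $\bB$ and strong functors are equivalent to $\Cat_\infty$-valued functors on an $(\infty,2)$-category with the same objects as $\bB$.
They therefore form a presentable $\infty$-category in which limits and colimits are computed fibrewise.
Conditions (M1) and (M2) are stable under limits and sifted colimits, since the latter commute with finite products in $\Cat_\infty$.
A full subcategory of a presentable $\infty$-category that is closed under limits and filtered colimits is presentable~\cite{RS}.
So the forgetful functor has a left adjoint and preserves sifted colimits.
It is conservative by (M2), hence monadic by~\cite[Theorem 4.7.3.5]{HA}.
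\end{proof}

\section{Labellings, shapes and trees}
\label{sec:trees}

We now describe the operad $\cM_\ep$, using labelled complete graphs in the manner of~\cite{Be}.

A \textbf{label} on a two-element set is a direction $i$, called its \textbf{colour}, together with an ordering of the two elements if $i$ is ordered.
One label is strictly smaller than another when its colour is strictly smaller.
A \textbf{labelling} of a finite set $S$ is a label on each pair in $S$, and labellings are ordered pairwise.
Given labellings $A'$ of $S'$ and $A''$ of $S''$, we define $A'\otimes_iA''$ on $S'\sqcup S''$ by giving every mixed pair the colour $i$, with the element of $S'$ first if $i$ is ordered.

\begin{defn}
Let $\cM_\ep(S)$ be the poset of labellings of $S$ that can be built from sets with at most one element by the operations $\otimes_i$.
For $A\in\cM_\ep(T)$ and $A_t\in\cM_\ep(S_t)$, the operadic composite $A(A_t)$ labels pairs within $S_t$ by $A_t$, and pairs meeting two different $S_t$ by $A$.
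\end{defn}

The sets $S_t$ may be empty.
This causes no difficulty, since by induction the restriction of an element of $\cM_\ep(S)$ to a subset of $S$ again belongs to $\cM_\ep$.

\begin{egs}
If all directions are ordered, this is the operad of~\cite[Theorem 3.6]{BFSV}.
For the type (symmetric, ordered), $\cM_\ep(S)$ consists of the series-parallel orders on $S$ under inclusion.
For two symmetric directions it consists of the cographs on $S$.
The one-dimensional theory of these two cases can be found in~\cite{Gi,BGR,SS}.
\end{egs}

A \textbf{shape} on $S$ is a tuple $\pi=(\pi_1,\dots,\pi_k)$ of partitions of $S$, where the blocks of $\pi_i$ are linearly ordered if $i$ is ordered.
It distributes $S$ over the cells of a grid in such a way that every position is used.
We write $\pi\le\pi'$ if each $\pi'_i$ is obtained from $\pi_i$ by merging blocks (consecutive ones, in the ordered case).

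Adjoin a greatest label $\top$, of colour $k+1$.
A shape $\pi$ determines a labelling $q(\pi)$ in this extended sense.
A pair receives the least colour $i$ such that $\pi_i$ separates it, ordered according to $\pi_i$, or $\top$ if there is no such $i$.
We call the labellings of the form $q(\pi)$ \textbf{trees}.
The map $q$ is monotone, and it forgets only a contractible amount of information.

\begin{lem}\label{lem:fibre}
If $\tau$ is a tree and $\tau\le q(\pi)$, then the poset of shapes $\pi'\le\pi$ with $q(\pi')=\tau$ is weakly contractible.
In particular, so is $q^{-1}(\tau)$.
\end{lem}
\begin{proof}
Having $\tau$-colour at least $i$ defines an equivalence relation on $S$; call its classes the $i$-classes.
On each $i$-class, the labels of colour $i$ define a partition, ordered if $i$ is.
We have $q(\pi')=\tau$ just when each $\pi'_i$ induces these partitions on the $i$-classes.
So our poset is a product of posets $R_i$, where $R_i$ consists of the refinements of $\pi_i$ with this property.
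Since $\tau\le q(\pi)$, the prescribed partition of each $i$-class refines the one induced by $\pi_i$.

If $i$ is symmetric, the union of the prescribed partitions is the least element of $R_i$.

If $i$ is ordered, $R_i$ is nonempty: order $S$ lexicographically by $\pi_i$, then by any ordering of the $i$-classes, and then by the prescribed partitions.
Every point of $\mathbb R^S$ induces an ordered partition of $S$.
The points inducing an element of $R_i$ form a nonempty set $X$, which is convex because it is cut out by linear equations and strict inequalities.
For $\lambda\in R_i$, the points of $X$ whose partition refines $\lambda$ form a nonempty convex open subset $X_\lambda\subset X$.
For each point, the poset of $\lambda$ such that $X_\lambda$ contains it has a least element.
By~\cite[Theorem A.3.1]{HA}, $X$ is therefore the homotopy colimit of the $X_\lambda$, and so $R_i$ is weakly contractible.

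For the last statement, take all the $\pi_i$ to be trivial.
\end{proof}

Now fix $A\in\cM_\ep(S)$ with $|S|\ge2$.
For a tree $\tau$, let $A_\tau$ be the labelling obtained from $\tau$ by replacing each $\top$ with the corresponding label of $A$.
We write $A_\pi=A_{q(\pi)}$.
This is the result of restricting $A$ to each cell of $\pi$ and then multiplying out the grid.

Let $T(A)$ be the poset of trees $\tau$ that are not constantly $\top$ and satisfy $A_\tau\le A$, and let $P(A)=q^{-1}T(A)$.
In either poset, we call an element $x$ \textbf{exact} if $A_x=A$, and an inequality $x\le y$ \textbf{exact} if $A_x=A_y$.

\begin{prop}\label{prop:key}
The poset $P(A)$ has an exact element.
If a functor $\varphi$ from $P(A)$ to an $\infty$-category inverts the exact inequalities, then it has a colimit, and the coprojection from each exact element is an equivalence.
This colimit is preserved by every functor.
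\end{prop}
\begin{proof}
We first prove the corresponding statement for a functor $\psi$ on $T(A)$.
Write $A=A'\otimes_iA''$, with $S=S'\sqcup S''$ and both parts nonempty.
Let $\sigma$ be the tree that agrees with $A$ on the mixed pairs and is $\top$ elsewhere.
It is exact.

Let $\tau=q(\pi)\in T(A)$.
Since $A_\tau\le A$, the $\tau$-label of a mixed pair either has colour less than $i$, or is its $A$-label, or is $\top$.
Let $r(\tau)$ be obtained from $\tau$ by giving the mixed pairs of the third kind their $A$-labels.
This is a tree: it comes from $\pi$ by splitting each block of $\pi_i$ into its parts in $S'$ and $S''$, in that order.
Inspecting each pair shows that $r$ is monotone, that $r(\sigma)=\sigma$, and that
\[\tau\ge r(\tau)\le\sigma,\qquad A_{r(\tau)}=A_\tau.\]

We thus have natural transformations $\psi\leftarrow\psi r\to\psi(\sigma)$, of which the first is invertible.
They give a cocone $\eta\colon\psi\to\psi(\sigma)$ whose component at $\sigma$ is the identity.
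Whiskering any cocone $c$ with the same zigzag gives $c\simeq c_\sigma\circ\eta$, naturally in $c$.
Hence $\eta$ is a colimit.
If $\tau$ is exact, then both inequalities above are exact, so $\eta_\tau$ is an equivalence.

Now let $\varphi$ be defined on $P(A)$.
By Lemma~\ref{lem:fibre} and Quillen's Theorem~A, the inclusion of $q^{-1}(\tau)$ into $\{\pi\in P(A)\mid\tau\le q(\pi)\}$ is initial.
The fibre $q^{-1}(\tau)$ is weakly contractible, and $\varphi$ inverts all its inequalities.
It follows that the pointwise right Kan extension $\psi$ of $\varphi$ along $q$ exists and satisfies $\psi q\simeq\varphi$, and also that $q$ is cofinal.
Every inequality in $T(A)$ lifts to $P(A)$ by Lemma~\ref{lem:fibre}, so $\psi$ inverts the exact ones.
The claims about the colimit of $\varphi$ now follow from those for $\psi$.
Since they apply equally to the composite of $\varphi$ with any functor, the colimit is preserved.
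\end{proof}

\section{From posets to \texorpdfstring{$\infty$}{infinity}-categories}
\label{sec:free}

The operad $\cM_\ep$ defines a monad
\[F(C)=\coprod_{n\ge0}\big(\cM_\ep(n)\times C^n\big)_{h\Sigma_n}\]
on $\Cat_\infty$, whose algebras are the $\cM_\ep$-algebras.
In this section we identify it with the monad of Lemma~\ref{lem:monadic}.

An $\cM_\ep$-algebra $X$ in ordinary categories gives an object $X^\otimes$ of $\Mon_\ep$, as follows.
The cells of a box carry a labelling $L$, in which the colour of two cells is the first direction where they differ, ordered by their positions.
An object of $X^\otimes$ is a grid with an object $x_\alpha\in X$ in each cell.
A morphism $x\to y$ over $f$ is a family of maps $L(x|_{f^{-1}\beta})\to y_\beta$.
Composition uses the inequalities
\[L_{(gf)^{-1}\gamma}\le L_{g^{-1}\gamma}\big(L_{f^{-1}\beta}\big).\]
These hold because if $\beta$ and $\beta'$ first differ in direction $j$, then cells of $f^{-1}\beta$ and $f^{-1}\beta'$ differ in that direction in the same order.
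The inequality can be strict only if such cells also differ in some direction $i<j$, in which case neither $f_i$ nor $g_j$ is passive.
So (M1) holds, and (M2) is clear.
The construction is functorial in $X$.

Fix an ordinary category $C$.
An object of $F(C)$ is a finite set $S$ of \textbf{variables}, a labelling $A\in\cM_\ep(S)$, and an $S$-indexed family of objects of $C$.
A morphism is a bijection of variables under which $A\le A'$, together with a family of morphisms of $C$.
Let $\cC=F(C)^\otimes$.
The \textbf{weight} of an object of $\cC$ is its total number of variables, and no morphism increases it.
Let $\cC_n$ be the full subcategory of objects of weight at most $n$; thus $\cC_0\cong\bB$.

Fix also $\cZ\in\Mon_\ep$.
We call a functor $\cC_n\to\cZ$ over $\bB$ strong if it preserves locally cocartesian edges.
We will extend strong functors one weight at a time, for which we need two lemmas.

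\begin{lem}\label{lem:formal}
Let $x\in\cC$ and $u\in\cZ$ lie over $b$, with $u_\alpha\simeq I$ whenever $x_\alpha$ has weight zero.
Let $f\colon b\to c$ be active.
If the comparison $m_{b!}\to m_{c!}f_!$ is invertible at $x$, then it is invertible at $u$.
\end{lem}
\begin{proof}
Call an active morphism a \emph{letter} if it changes only one coordinate, where it either is passive or merges two positions.
A composable word $w$ of letters has a comparison $\kappa_w$, from the pushforward along its composite to the composite of the pushforwards.
By (M1), $\kappa_w$ is invertible if $w$ is \emph{sorted}, meaning that the directions weakly decrease in the order of application.
Write $f$ and $m_c$ as sorted words.
The comparison in question is then equivalent to $\kappa_w$, where $w$ is their concatenation.

Suppose that $w$ has a letter of direction $i$ followed by one of direction $j>i$, and let $w'$ be the result of exchanging them.
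By associativity of comparisons, $\kappa_w\simeq\theta\circ\kappa_{w'}$, where $\theta$ is the comparison for those two letters, whiskered by the others.
Sorting $w$ thus writes $\kappa_w$ as a composite of such maps $\theta$, by the same formula in $\cC$ and in $\cZ$.
Each $\theta$ is invertible unless both letters are merges.
In that case it is an active pushforward of a map whose entries are equivalences and interchangers.

In $F(C)$ all these maps fix the variables and can only raise labels, and active pushforwards retain the labels within each entry.
So if $\kappa_w$ is invertible at $x$, every interchanger that occurs is invertible.
Now~\eqref{eq:int} strictly raises the labels between $a$ and $d$, and those between $b$ and $c$.
Hence in each occurrence one of $a,d$ and one of $b,c$ has weight zero.
By Lemma~\ref{lem:unit}, the corresponding entries in $\cZ$ are units, and the corresponding interchanger is invertible.
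\end{proof}

Call an object of $\cC$ of positive weight \textbf{reduced} if every position, in every direction, is occupied by some variable.
The reduced objects of weight $n$ are of two kinds.
Those over $\one$ form the subcategory $F_n\subset F(C)$ of objects of weight $n$.
The others form a full subcategory $\cQ_n$ of $\cC$, and all their entries have weight less than $n$.

\begin{lem}\label{lem:cones}
Let $s\colon\cC_{n-1}\to\cZ$ be strong, and let $x$ be reduced of weight $n$, lying over $b$.
For $u\in\cZ$ and $f\colon p(u)\to b$, the space of cones over $f$ from $u$ to the diagram
\[(x\downarrow\cC_{n-1})\longrightarrow\cC_{n-1}\xrightarrow{\ s\ }\cZ\]
is $\prod_\alpha\Map_{\rho^\alpha f}(u,s(x_\alpha))$ if $x\in\cQ_n$, and is contractible if $x\in F_n$.
\end{lem}
\begin{proof}
A map out of $x$ factors, uniquely up to unique isomorphism, as a cocartesian edge over an inert morphism followed by a map over an active one.
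Since $x$ is reduced, the map lowers weight just when that inert morphism is not invertible.
So the category $E$ of noninvertible inert morphisms $\rho$ out of $b$ is coreflective, and hence initial, in $x\downarrow\cC_{n-1}$.

By~\eqref{eq:segal}, $\Map_{\rho f}(u,s(\rho_!x))$ is the product of the spaces $\Map_{\rho^\alpha f}(u,s(x_\alpha))$ over the cells $\alpha$ retained by $\rho$.
There is one morphism $\rho\to\rho^\alpha$ if $\rho$ retains $\alpha$, and none otherwise.
This functor of $\rho$ is therefore right Kan extended from those objects $\rho^\alpha$ that belong to $E$, and its limit is the product of its values there.
All the $\rho^\alpha$ belong to $E$ if $x\in\cQ_n$, and none does if $x\in F_n$.
\end{proof}

\begin{thm}\label{thm:free}
For any ordinary category $C$ and any $\cZ\in\Mon_\ep$, restriction to the generators is an equivalence
\[\Map_{\Mon_\ep}\big(F(C)^\otimes,\cZ\big)\longrightarrow\Map(C,\cZ_\one).\]
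\end{thm}
\begin{proof}
By Lemma~\ref{lem:unit}, the space of strong functors on $\cC_0$ is contractible.
Let $n\ge1$ and let $s$ be strong on $\cC_{n-1}$.
We show that its space of strong extensions to $\cC_n$ is $\Map(C,\cZ_\one)$ if $n=1$, and is contractible otherwise.
The theorem follows by taking the limit over $n$.

We extend in three steps.
We use~\cite[Proposition 4.3.2.15]{HTT} and its dual: if the pointwise $p$-colimits or $p$-limits exist, then the space of relative Kan extensions along a full inclusion is contractible.

\emph{Step 1: the objects of $\cQ_n$.}
For $x\in\cQ_n$, axiom (M2) provides an object of $\cZ$ with entries $s(x_\alpha)$.
By Lemma~\ref{lem:cones} and~\eqref{eq:segal}, it is a $p$-limit of $s$ over $x\downarrow\cC_{n-1}$.
Moreover, a cone is a $p$-limit just when its legs to the $s(x_\alpha)$ are cocartesian.
So we may extend $s$ to $\cC_{n-1}\cup\cQ_n$ by $p$-right Kan extension.
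Testing on entries shows that the extension preserves every cocartesian edge out of $x$ over an inert morphism.

It also preserves the locally cocartesian edges $x\to y$ within $\cQ_n$.
Indeed, each composite $x\to y_\beta$ is a cocartesian edge over an inert morphism, followed by a locally cocartesian edge of $\cC_{n-1}$, and both are preserved.

\emph{Step 2: the objects of $F_n$.}
Suppose first that $n=1$, so that $\cQ_1$ is empty and $F_1\simeq C$.
An extension then consists of a functor $C\to\cZ_\one$ and a compatible family of cones to $s$.
By Lemma~\ref{lem:cones}, the space of such families is a limit of contractible spaces.
So the space of extensions is $\Map(C,\cZ_\one)$.

Now let $n\ge2$, and let $z\in F_n$ have variables $S$ and labelling $A$.
Nothing of smaller weight maps to $z$, so we must consider the $p$-colimit of $s$ over $\cQ_n\downarrow z$.
An object $x\to z$ of this category distributes $S$ over the cells of $x$, and so determines a shape $\pi\in P(A)$.
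Conversely, each $\pi'\in P(A)$ gives an object $x^{\pi'}\to z$, whose entries are the restrictions of $z$ to the cells of $\pi'$.
There is a map $x\to x^{\pi'}$ over $z$ just when $\pi\le\pi'$, and it is then unique.
Thus $\pi\mapsto x^\pi$ is a right adjoint, and hence cofinal.

Pushing $s(x^\pi)$ forward along the active morphism to $\one$ defines a functor $\varphi\colon P(A)\to\cZ_\one$.
We claim that it inverts every exact inequality $\pi\le\pi'$.
If $x^\pi\to x^{\pi'}$ lies over $f\colon b\to c$, then $\varphi(\pi)\to\varphi(\pi')$ is the composite
\[m_{b!}\,s(x^\pi)\longrightarrow m_{c!}f_!\,s(x^\pi)\longrightarrow m_{c!}\,s(x^{\pi'}).\]
The same composite formed in $F(C)$ is the inequality $A_\pi\le A_{\pi'}$.
This is an equality, so both of its factors are invertible.
Lemma~\ref{lem:formal} now shows that the first map above is invertible.
The invertibility of the second factor in $F(C)$ says that $x^\pi\to x^{\pi'}$ is locally cocartesian, so the second map above is invertible by Step~1.
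This proves the claim.

By Proposition~\ref{prop:key}, $\varphi$ has a colimit that is preserved by every functor.
Any $h\colon\one\to d$ is passive, so (M1) gives
\[\Map_{hm_b}(s(x^\pi),u)\simeq\Map(h_!\varphi(\pi),u)\]
for $u\in\cZ_d$, naturally in $\pi$.
Hence the colimit of $\varphi$ is a $p$-colimit of $s$, and we may extend $s$ to $F_n$ by $p$-left Kan extension.
The locally cocartesian edges from $\cQ_n$ to $z$ are, up to isomorphism, the maps $x^\pi\to z$ with $\pi$ exact.
By Proposition~\ref{prop:key} again, an extension is a $p$-left Kan extension just when it preserves these edges.

\emph{Step 3: the remaining objects.}
For $x$ of weight $n$, let $x\red$ be obtained by deleting the unoccupied positions.
Reinserting them is a cocartesian edge $x\red\to x$ over a passive morphism.
A map to $x$ from a reduced object of weight $n$ lies over an active morphism that assigns the empty block to each unoccupied position.
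It therefore factors uniquely through $x\red$.
So the $p$-left Kan extension to $\cC_n$ exists, and is characterized by sending each $x\red\to x$ to a cocartesian edge.

\emph{Conclusion.}
The characterizations in the three steps show that every strong extension of $s$ arises in this way.
Conversely, we must check that the extension we have constructed preserves every locally cocartesian edge $x\to y$ with $x$ of weight $n$.
Precomposing with $x\red\to x$, we may assume that $x$ is reduced.

If the edge lowers weight, it is a cocartesian edge over a noninvertible inert morphism, followed by a locally cocartesian edge of $\cC_{n-1}$.
The first factor is preserved by Step~1 if $x\in\cQ_n$.
If $x\in F_n$ it is preserved automatically, since its target has no cells.
So the composite is preserved.

If the edge preserves weight, it factors as $x\to y\red\to y$.
By Step~3 and (M1), we may assume that $y$ is also reduced.
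Then the edge either lies in $\cQ_n$, or goes from $\cQ_n$ to $F_n$, or is an isomorphism in $F_n$.
The first two cases were treated in Steps~1 and~2, and the last is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be the monad of Lemma~\ref{lem:monadic}.
By Theorem~\ref{thm:free} it preserves ordinary categories, as does $F$.
The functor $X\mapsto X^\otimes$ commutes with the forgetful functors to $\Cat$, so it induces a morphism of monads $G|_{\Cat}\to F|_{\Cat}$.
This is an equivalence by Theorem~\ref{thm:free}.

Both $F$ and $G$ preserve sifted colimits.
The finite coproducts of the categories $[n]$ form a dense subcategory of $\Cat_\infty$, whose comma category over any $\infty$-category has finite coproducts and so is sifted.
Thus a functor preserving sifted colimits is left Kan extended from this subcategory, and hence also from $\Cat$.
It follows that restriction to $\Cat$ is a fully faithful monoidal functor on those endofunctors of $\Cat_\infty$ that preserve sifted colimits and ordinary categories.
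Therefore $G\simeq F$ as monads.
\end{proof}

\begin{rmk}
The coherence statement is not confined to $\Cat_\infty$.
Let $X$ be a normal iterated monoid in an $(\infty,2)$-category with finite products, such as that of $(\infty,n)$-categories.
Since representable functors preserve products, the $\infty$-category of morphisms $X^S\to X$ is normal $\ep$-monoidal.
The formal operations, and the formal cells of all dimensions between them, come from the free structure on the projections.
By Theorem~\ref{thm:free}, the part of that structure which uses each projection once is the poset $\cM_\ep(S)$.
\end{rmk}

\section{The role of the units}
\label{sec:units}

Without normality there are many formal objects of weight zero, and the induction above cannot begin.
We now show that the conclusion itself fails there.

Suppose that an $\infty$-category has two monoidal structures $(\circ,I)$ and $(\star,J)$, and a map $e\colon I\to J$.
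Applying $e$ to one factor and using the unit constraints gives maps
\[p_1,p_2\colon I\star I\to I\qquad\text{and}\qquad i_1,i_2\colon J\to J\circ J,\]
where the subscript names the factor left unchanged.
Both $ep_1$ and $ep_2$ are canonically $e\star e$, and both $i_1e$ and $i_2e$ are canonically the $\circ$-product of $e$ with itself.
So we have homotopies $H\colon ep_1\simeq ep_2$ and $K\colon i_1e\simeq i_2e$.

\begin{defn}
The \textbf{unit loop} is the following loop in $\Map(I\star I,J\circ J)$:
\[i_1ep_1\xrightarrow{\ i_1H\ }i_1ep_2\xrightarrow{\ Kp_2\ }i_2ep_2\xrightarrow{\ (i_2H)^{-1}\ }i_2ep_1\xrightarrow{\ (Kp_1)^{-1}\ }i_1ep_1.\]
\end{defn}

In an $\ep$-monoidal $\infty$-category there is a unit loop for each pair of directions.
These loops are preserved by strong functors, and they are trivial in any ordinary category.

\begin{proof}[Proof of Theorem~\ref{thm:units}]
Let $\Gamma$ be a nonzero abelian group, so that $B\Gamma$ is a commutative monoid in groupoids.
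Let $Z$ be the $(2,1)$-category of groupoids over $B\Gamma$.
It is symmetric monoidal under
\[X\circ Y=\big(X\times Y\to B\Gamma\times B\Gamma\xrightarrow{+}B\Gamma\big),\]
with unit $I$ the point.
It also has finite products, which we write as $\star$; the terminal object $J$ is $B\Gamma$ itself.

For every $\infty$-operad $\mathcal O$, the $\mathcal O$-algebras in $(Z,\circ)$ have finite products, computed in $Z$~\cite[\S3.2.2]{HA}.
Taking products makes the space of such algebras a commutative monoid, naturally in $\mathcal O$.
By the Yoneda lemma, $\star$ therefore makes $(Z,\circ)$ a commutative monoid among symmetric monoidal $\infty$-categories and lax symmetric monoidal functors.

Unstraighten this to a locally cocartesian fibration over $\Fin_*\times\Fin_*$, and pull it back along the functors
\[\bB_1\times\dots\times\bB_r\to\Fin_*\qquad\text{and}\qquad\bB_{r+1}\times\dots\times\bB_k\to\Fin_*\]
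that send a grid to its set of cells.
As in Proposition~\ref{prop:iterate}, a comparison is invertible unless $f_i$ and $g_j$ both fail to be inert for some $i\le r<j$.
So we obtain an $\ep$-monoidal structure on $Z$, with $\otimes_i=\circ$ for $i\le r$ and $\otimes_i=\star$ for $i>r$.
The map $I_i\to I_{i+1}$ is invertible for $i\ne r$.

It remains to see that the unit loop for the directions $r$ and $r+1$ is nontrivial.
We compute on underlying groupoids.
Here $I\star I$ is the loop space of $B\Gamma$, which is the set $\Gamma$.
Since $J$ is terminal, $H$ is the homotopy defining this fibre product, so its component at $\gamma\in\Gamma$ is the loop $\gamma$.
Since $I$ is a point, $Kp_1$ and $Kp_2$ have the same underlying homotopy.
Finally, $J\circ J$ is $B\Gamma\times B\Gamma$, and the first projection carries $i_1$ to the identity and $i_2$ to a constant map.
Evaluating the unit loop at $\gamma$ and projecting to the first factor therefore gives $\gamma\in\pi_1B\Gamma$.
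So the unit loop is nontrivial, and $Z$ receives no strong functor from an ordinary $\ep$-monoidal category.
\end{proof}

\section{Applications}
\label{sec:apps}

We finish by relating Theorem~\ref{thm:main} to the additivity theorem, and by returning to bicategories.

\subsection{Invertible interchangers}

The morphisms of $F(C)$ are generated, under composition and the products, by those of $C$, the isomorphisms and the interchangers.
Indeed, these generate a normal $\ep$-monoidal subcategory, whose inclusion has a section up to isomorphism by Theorem~\ref{thm:free}.
So the interchangers of an $\cM_\ep$-algebra are all invertible just when its action factors through the operad of classifying spaces $|\cM_\ep|$.
These algebras are the iterated monoids with strong morphisms.

When all directions are ordered, $|\cM_\ep|$ is an $E_k$-operad by~\cite[Theorem 3.14]{BFSV}.
Combined with that result, Theorem~\ref{thm:main} thus contains the additivity theorem for monoids in $\Cat_\infty$.

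\subsection{Presenting bicategories by double categories}

A \textbf{double $\infty$-category} is a Segal simplicial object $\lD$ in $\Cat_\infty$.
As in~\cite{HS}, the morphisms of $\lD_0$ are called tight and the objects of $\lD_1$ loose.
We call $\lD$ a \textbf{double category} if $\lD_0$ and $\lD_1$ are ordinary categories.
A (normal) \textbf{$\ep$-monoidal structure} on $\lD$ is a lift of it to (normal) $\ep$-monoidal $\infty$-categories and strong functors.
For a double category with companions and $k=1$, this is a monoidal or symmetric monoidal double category, up to equivalence.

A bicategory $\cB$ has a double $\infty$-category $\Sq(\cB)$ of squares.
Its tight and loose arrows are both the 1-cells of $\cB$, and its squares are the 2-cells filling them.
Thus $\Sq(\cB)_0$ is the underlying $(2,1)$-category of $\cB$.
The functor $\Sq$ preserves products and is fully faithful (see~\cite{LR}).
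Since every loose arrow is a companion, tight transformations correspond to pseudonatural ones.

\begin{defn}
A (normal) \textbf{$\ep$-monoidal bicategory} is a bicategory $\cB$ with such a structure on $\Sq(\cB)$.
It is \textbf{presented} by an $\ep$-monoidal double category $\lD$ if there is a strong $\ep$-monoidal double functor $\lD\to\Sq(\cB)$ inducing a biequivalence of loose bicategories.
\end{defn}

This expresses the relationship on which~\cite{HS} is built.
Double functors preserve companions, so the constraints of $\cB$ are the companions of the tight constraints of $\lD$.

\begin{thm}\label{thm:present}
Every normal $\ep$-monoidal bicategory is presented by a normal $\ep$-monoidal double category with companions.
\end{thm}
\begin{proof}
Let $O$ be the set of objects of $\cB$.
Theorem~\ref{thm:free} gives a strong functor $u\colon F(O)\to\Sq(\cB)_0$ from an ordinary category.
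Define a simplicial object of $\Mon_\ep$ by
\[\lD_n=\Sq(\cB)_n\times_{\Sq(\cB)_0^{\,n+1}}F(O)^{n+1}.\]
Limits in $\Mon_\ep$ are computed on underlying $\infty$-categories, so we can read off $\lD$.
Its objects and tight arrows are those of $F(O)$.
A loose arrow from $a$ to $b$ is a 1-cell $ua\to ub$, and a square is a 2-cell of $\cB$ filling the image of its boundary.
Hence $\lD$ is a double category, in which $uf$ is a companion of the tight arrow $f$.
The projection $\lD\to\Sq(\cB)$ is strong.
It induces a biequivalence of loose bicategories because $u$ is essentially surjective.
\end{proof}

\subsection{Sylleptic and duoidal bicategories}

The last two results complete the proof of Theorem~\ref{thm:bicat}.

\begin{cor}
Every sylleptic monoidal bicategory is presented by a normal $3$-fold monoidal double category with companions.
\end{cor}
\begin{proof}
By~\cite{St}, a sylleptic monoidal bicategory is an $E_3$-algebra in bicategories, and hence a $3$-fold iterated monoid.
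Since $\Sq$ preserves products, it is a normal $3$-fold monoidal bicategory, and Theorem~\ref{thm:present} applies.
\end{proof}

Here the interchangers of the double category are not tight isomorphisms; only their companions are equivalences.
This is how a double category can present a syllepsis that is not a symmetry.

\begin{cor}
For a nonzero abelian group $\Gamma$, the duoidal bicategory of groupoids over $B\Gamma$ is not presented by any duoidal double category.
\end{cor}
\begin{proof}
Let $Z$ be the duoidal $(2,1)$-category of \S\ref{sec:units}, with $k=2$.
Since its 2-cells are invertible, $\Sq(Z)_n$ is the $\infty$-category of functors $[n]\to Z$, so $Z$ is a duoidal bicategory.
A presentation would give a strong duoidal functor from the ordinary category $\lD_0$ to $Z$, and we have seen that there is none.
\end{proof}

\end{document}
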